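\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}

\title{Short proofs of some results on $(a:b)$-choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutner and Tarsi solved a problem of Erd\H{o}s, Rubin and Taylor by showing
that $ch_k(G)\leq k(\chi(G)+\epsilon)$ for all large $k$. We prove this in one
paragraph from the pigeonhole principle alone, with the error term $\epsilon k$
replaced by a constant that depends only on $G$. A second short argument,
which moves one color in an extremal coloring, gives their general bound
for the $k^{th}$ choice number with the constant $948$ reduced to $e$.
Neither proof uses probability or any earlier result.
\end{abstract}

\section{Introduction}

This note simplifies the proofs in Sections 2 and 3 of the paper of Gutner and
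Tarsi~\cite{GT}. For a recent survey of list coloring see~\cite{VSN}.

Graphs are finite, simple and have at least one vertex, and $\log$ is the
natural logarithm. Suppose that each vertex $v$ of a graph $G=(V,E)$ has a
finite list $S(v)$ of colors. A {\em choice} is a family of subsets
$C(v)\subseteq S(v)$, of any sizes, in which adjacent vertices have disjoint
subsets. We call $G$ {\em $(a:b)$-choosable} if lists of size $a$ always admit
a choice with $|C(v)|=b$ for all $v$. Since surplus colors can be discarded,
it is enough to achieve $|C(v)|\geq b$, and the property is preserved when
$a$ grows. The least $a$ for which $G$ is $(a:k)$-choosable is its
{\em $k^{th}$ choice number} $ch_k(G)$.

The main theorem of Gutner and Tarsi \cite[Theorem 1.1]{GT} is the second
assertion of the following theorem.

\begin{theo}
\label{t1}
If $G$ has $n$ vertices and chromatic number $r$, then for every $k\geq 1$
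\[
ch_k(G)\leq rk+(r-1)2^{n-1}.
\]
In particular, for every $\epsilon>0$ there is an integer $k_0$ such that
$ch_k(G)\leq k(\chi(G)+\epsilon)$ whenever $k\geq k_0$.
\end{theo}

Erd\H{o}s, Rubin and Taylor~\cite{ERT} asked whether an $(a:b)$-choosable graph
must be $(c:d)$-choosable when $c/d>a/b$. The next corollary contains the
negative answer of~\cite{GT}, which is stated there for $m\geq 3$.

\begin{coro}
\label{c1}
For all rational numbers $l>m>2$ there are positive integers $a,b,c,d$ with
$a/b=m$ and $c/d=l$, and a bipartite graph that is $(a:b)$-choosable and is
not $(c:d)$-choosable.
\end{coro}

The proof in~\cite{GT} follows Alon~\cite{A1} in distributing the colors among
$r$ stable sets at random, and then applies Chebyshev's inequality and a union
bound. We also distribute the colors among the stable sets, but we simply deal
out colors that lie in the same lists, $r$ at a time.

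Grouping elements by the sets that contain them is a standard device, and no
novelty is claimed for it. The closest earlier results divide the lists
exactly. Alon, Tuza and Voigt~\cite{ATV} use a partition lemma for uniform
hypergraphs to show that $\min_k ch_k(G)/k$ exists and equals the fractional
chromatic number $\chi_f(G)$. Hladk\'y, Kr\'al', Sereni and
Stiebitz~\cite{HKSS} prove an analogue for lists that are measurable sets. For
Theorem~\ref{t1} exact division is unnecessary, since the remainders can be
thrown away.

Our second theorem is useful for small $k$ as well.

\begin{theo}
\label{t2}
Let $G$ have $n$ vertices and chromatic number $r$, and put $t=n/r$. If $q>1$
is real and $s,k$ are positive integers such that
\[
s>qr\Bigl(k-1+\frac{\log t+1/e}{\log q}\Bigr),
\]
then $G$ is $(s:k)$-choosable.
\end{theo}

The case $q=e$ gives Theorem 1.3 and Corollary 1.4 of~\cite{GT}, with $e$ in
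place of $948$. Here $K_{m_1,\ldots,m_r}$ is the complete multipartite graph
with classes of sizes $m_1,\ldots,m_r\geq 1$.

\begin{coro}
\label{c2}
Every graph $G$ on $n$ vertices satisfies
$ch_k(G)\leq e\chi(G)\bigl(k+\log\frac{n}{\chi(G)}\bigr)$ for all $k\geq 1$.
In particular,
\[
ch_k(K_{m_1,\ldots,m_r})\leq er\Bigl(k+\log\frac{m_1+\cdots+m_r}{r}\Bigr).
\]
\end{coro}

Taking $q$ close to $1$ gives an independent proof of the main theorem
of~\cite{GT}. That theorem asserts only that $k_0$ exists. For fixed $r$ and
$\epsilon$, the value supplied by Theorem~\ref{t1} is exponential in $n$, the
one supplied by Chebyshev's inequality is linear, and the following one is
logarithmic.

\begin{coro}
\label{c3}
With $G$, $r$ and $t$ as in Theorem~\ref{t2} and $0<\epsilon\leq 1$, we have
$ch_k(G)\leq k(r+\epsilon)$ for all $k\geq 9r^2(1+\log t)/\epsilon^2$.
\end{coro}

The multipartite bound is proved in~\cite{GT} by extending the method
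of~\cite{A1}. That proof applies Chernoff's inequality separately in the ranges
$r\leq t$ and $r>t$, halves the set of classes recursively, and bounds the
product of the resulting losses. For $k=1$, Alon \cite[Section 3]{A2} later
replaced the recursion by a random set of reserve colors. He obtained the bound
$r(\log m+\log\log m+20)$ for $r\geq 2$ classes of size $m\geq 2$, whose leading
constant is better than ours. Koshelev~\cite{K} uses reserve colors for a
similar bound in terms of $\chi_f$. These two proofs still rest on tail
estimates. The proof of Theorem~\ref{t2} has no tail estimate, case
distinction, recursion or reserve.

Exponential weights of the kind used there go back to Erd\H{o}s and
Selfridge~\cite{ES}, and appear in~\cite{SS} for dividing goods among groups.
Summing the exchange inequalities of an optimal solution is also a familiar
step, for example in the analysis of proportional approval voting~\cite{ABC}.
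We are not aware of an earlier use of this combination to bound choice numbers.

\section{The problem of Erd\H{o}s, Rubin and Taylor}

This section contains the pigeonhole argument and the counterexamples that
follow from it.

\medskip
\noindent
{\bf Proof of Theorem~\ref{t1}}\,
Partition $V$ into stable sets $V_1,\ldots,V_r$, and let all lists have size
$rk+(r-1)2^{n-1}$. The {\em type} of a color is the set of vertices whose lists
contain it. As long as there are $r$ unused colors $c_1,\ldots,c_r$ of one type
$T$, use them: for each $i$, give $c_i$ to all vertices of $T\cap V_i$. Each
color goes to a stable set, so the result is a choice. Now fix a vertex $v$.
Each step either uses no color of $S(v)$, or uses $r$ of them and gives one to
$v$. Only $2^{n-1}$ types contain $v$, and at the end each has at most $r-1$
unused colors. So at least $rk$ colors of $S(v)$ were used, and $v$ received at
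least $k$ of them.

The second assertion follows with any $k_0\geq(r-1)2^{n-1}/\epsilon$. $\Box$

\medskip
\noindent
{\bf Proof of Corollary~\ref{c1}}\,
Write $l=c/d$ and $m=a_0/b_0$ with positive integers, and take the standard
example $G=K_{c,c^c}$. Give pairwise disjoint lists of size $c$ to the $c$
vertices of one side, and use their $c^c$ transversals as the lists of the
other side. Once every vertex of the first side has a color, some list on the
other side is exhausted. Thus $G$ is not $(c:d)$-choosable.

Let $n=c+c^c$, $a=2^{n-1}a_0$ and $b=2^{n-1}b_0$. Since $a_0\geq 2b_0+1$,
Theorem~\ref{t1} gives $ch_b(G)\leq 2b+2^{n-1}\leq a$. $\Box$

\medskip
The additive term in Theorem~\ref{t1} cannot be dropped altogether:
$ch_k(K_{3,3})>2k$ for all odd $k$, as shown in~\cite{GT}.

\section{A general bound for the $k$th choice number}

In this section we prove Theorem~\ref{t2} and substitute two values of $q$
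in it.

\medskip
\noindent
{\bf Proof of Theorem~\ref{t2}}\,
Let all lists have size $s$. Given a choice, define the weight of a vertex by
$w(v)=q^{-|C(v)|}$, and write $w(X)=\sum_{v\in X}w(v)$. Among the finitely many
choices, fix one that minimizes $w(V)$. We show that it gives every vertex at
least $k$ colors. Let $I$ be a stable set of maximum weight, and put $M=w(I)$.
Then $w(V)\leq rM$, and $w(u)\leq M$ for every vertex $u$.

For a color $c$, let $A=\{v\in I: c\in S(v)\}$ and $B=\{v\in V: c\in C(v)\}$.
Since $A$ is stable, taking $c$ away from $B$ and giving it to $A$ produces
another choice. This divides the weights on $A\setminus B$ by $q$, multiplies
those on $B\setminus A$ by $q$, and changes no others. By minimality,
\[
(1-1/q)\,w(A\setminus B)\leq(q-1)\,w(B\setminus A).
\]
Thus $w(A\setminus B)\leq q\,w(B\setminus A)$, and so $w(A)\leq q\,w(B)$.
Summing over all colors $c$, we get
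\begin{equation}
\label{e1}
sM\leq q\sum_{v\in V}|C(v)|\,w(v).
\end{equation}

Now fix a vertex $u$. For each $v\in V$, the inequality $\log y\leq y/e$ with
$y=w(u)/(t\,w(v))=q^{|C(v)|-|C(u)|}/t$ reads
\[
|C(v)|\leq|C(u)|+\frac{\log t}{\log q}+\frac{w(u)}{et\,w(v)\log q}.
\]
Substitute this in (\ref{e1}), and use $t\geq 1$, $w(V)\leq rM$ and
$n\,w(u)/t=r\,w(u)\leq rM$. The result is
\[
sM\leq qrM\Bigl(|C(u)|+\frac{\log t+1/e}{\log q}\Bigr).
\]
Since $M>0$, the assumption on $s$ forces $|C(u)|>k-1$. $\Box$

\medskip
\noindent
{\bf Proof of Corollary~\ref{c2}}\,
For $q=e$ the condition of Theorem~\ref{t2} is $s>er(k+\log t)-(e-1)r$.
As $(e-1)r>1$, it is satisfied by $s=\lfloor er(k+\log t)\rfloor$. $\Box$

\medskip
\noindent
{\bf Proof of Corollary~\ref{c3}}\,
Let $q=1+\epsilon/(2r)$, so that $q\leq 3/2$ and
$\log q\geq 1-1/q=\epsilon/(2rq)$. Since $qr>1$, Theorem~\ref{t2} gives
\[
ch_k(G)\leq qrk+\frac{qr(1+\log t)}{\log q}
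\leq rk+\frac{\epsilon k}{2}+\frac{9r^2(1+\log t)}{2\epsilon}
\leq k(r+\epsilon). \quad\Box
\]

Theorem~\ref{t2} and its two corollaries remain true with $\chi_f(G)$ in place
of $\chi(G)$, because the proofs use only $1\leq r\leq n$ and $w(V)\leq rM$.
Indeed, $\chi_f(G)$ is the least value of $\sum_J y_J$ over nonnegative numbers
$y_J$, indexed by the stable sets, such that $\sum_{J\ni v}y_J\geq 1$ for all
$v$. Hence $1\leq\chi_f(G)\leq n$, and an optimal $y$ gives
$w(V)\leq\sum_J y_J\,w(J)\leq\chi_f(G)M$.

\end{document}
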